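\documentclass[journal,final,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\sC}{\mathsf C}
\newcommand{\sV}{\mathsf V}
\newcommand{\sM}{\mathsf M}
\newcommand{\Erw}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\err}{\mathrm{err}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Sparsity-Constrained Group Testing at Constant Prevalence: Exact Limits and Optimal Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
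\maketitle

\begin{abstract}
Group testing with at most $\Delta$ tests per individual and at most $\Gamma$ individuals per test has mostly been studied for perfect tests and a vanishing fraction of infected individuals. In mass screening, the prevalence, $\Delta$ and $\Gamma$ are all constants, and tests suffer from noise and dilution. Some misdiagnoses are then unavoidable. In this paper, we determine their minimum number on spatially coupled pooling schemes, and we prove that Belief Propagation attains it in linear time. This holds for every prevalence, all $\Delta,\Gamma\ge2$ and every finite test channel, except at phase transitions, which we show to form a countable set. Belief Propagation recovers the true posterior marginals, and their distribution is given by the density evolution fixed point of largest Bethe entropy. The proof establishes threshold saturation for arbitrary finite alphabets and channels, with none of the symmetry used in coding theory. For small prevalence and general noise and dilution, we deduce that the number of tests is asymptotically optimal among all non-adaptive schemes, and that Belief Propagation can fall short of this without coupling.
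\end{abstract}

\section{Introduction}

In group testing \cite{Dorfman,Survey}, samples from $n$ individuals are mixed into pools, each pool is tested, and the infected individuals are to be inferred from the results. Two limits arise in any laboratory. A sample can be divided among only $\Delta$ pools, and a pool can hold only $\Gamma$ samples. Gandikota et al.~\cite{Gandikota} and Gebhard et al.~\cite{Gebhard} quantified the cost of each limit for noiseless tests and $k=n^\theta$ infected individuals, $\theta<1$. The latter work names the combination of the two limits, and models of dilution, as directions for further study.

The screening programmes that motivate these limits have a constant prevalence $p$. We therefore work in the following setup:
\begin{itemize}
\item The tests are \emph{non-adaptive}, and \emph{both constraints} are imposed, with $\Delta$ and $\Gamma$ fixed as $n\to\infty$.
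\item Individuals are infected independently with \emph{constant probability}. More generally, their statuses are i.i.d.\ on a finite set, for instance of viral load levels.
\item The result of a test is drawn from an \emph{arbitrary distribution} that depends on the statuses in the pool. This covers false positives and negatives, dilution, threshold tests and quantitative tests.
\item The goal is to minimise the \emph{expected fraction of misdiagnosed individuals}. Exact recovery is out of reach, as it requires individual testing even without noise \cite{Aldridge}.
\end{itemize}
The best decoder computes posterior marginals, which naively takes exponential time. The usual substitute is Belief Propagation (BP). Two basic questions are how small the error can be, and how much is lost by using BP. We answer both for spatially coupled pooling schemes. The minimum error has a single-letter expression, and asymptotically nothing is lost.

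\subsection{Related Work}

\emph{Group testing.} For $k=n^\theta$ and unconstrained tests, spatial coupling yields optimal noiseless schemes \cite{Optimal}. It also yields efficient schemes for noisy tests \cite{Noisy} and threshold tests \cite{Threshold}; see \cite{ChenScarlett} for the noisy thresholds of uncoupled schemes. In particular, \cite{Noisy} achieves approximate recovery at channel capacity by means of a tailored variant of BP. In these works both degrees diverge.

Less is known at constant prevalence. Tan et al.~\cite{TanTan} bound the false negative rate of the definite defectives algorithm on doubly regular schemes, and point to the lack of converse results. BP was proposed for group testing in \cite{Mezard,Sejdinovic}. Coja-Oghlan et al.~\cite{Empirical} report substantial gains from it in experiments and call for a formal analysis. For quantitative tests, spatial coupling has been studied in \cite{Mashauri,TanCobo}.

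\emph{Spatial coupling.} Coupling originates in coding theory \cite{Felstrom}, where it raises the threshold of BP to that of optimal decoding. This \emph{threshold saturation} was proved by Kudekar et al.~\cite{KRU11,KRU13} for LDPC codes, by Yedla et al.~\cite{Yedla} for scalar recursions, and by Kumar et al.~\cite{Kumar} for LDPC and LDGM codes on binary symmetric-output channels. Counterparts for dense systems appear in \cite{DJM,Barbier}. The paper \cite{Kumar} is the closest to ours in method. It relies on the algebra of symmetric log-likelihood densities and parity checks. Group testing has no such symmetry, and its density evolution is not scalar.

\emph{The Bethe formula.} For uncoupled random graphs, the conditional entropy was expressed through the Bethe functional in \cite{CKPZ,Inference} under symmetry and convexity assumptions. The difficulties that arise without convexity are discussed in \cite{DM}. These results concern optimal decoding and do not provide an efficient algorithm. We do not use them.

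\subsection{Contributions}

Our results are outlined below and summarised in Table~\ref{tab}. Here $w$ is the width of the coupling, which increases the number of tests by a factor of at most $1+1/w$.
\begin{itemize}
\item \underline{Fixed prevalence, arbitrary channel.}
\begin{itemize}
\item \textbf{(Residual entropy -- Theorem~\ref{thm:entropy})} The conditional entropy per individual is within $O(w^{-1/2})$ of the largest Bethe entropy of a density evolution fixed point.
\item \textbf{(Optimality of BP -- Theorem~\ref{thm:main})} If the maximiser $\pi^*$ is unique, then BP computes the true posterior marginals up to an error that vanishes as $w\to\infty$. The minimum fraction of misdiagnoses is an explicit function of $\pi^*$, and BP attains it.
\item \textbf{(Uniqueness -- Theorem~\ref{thm:unique})} As the fraction of tests that are used varies, uniqueness fails at only countably many values.
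\item \textbf{(Converse for tree-like schemes -- Theorem~\ref{thm:tree})} When $\pi^*$ is the most informative fixed point, no locally tree-like scheme with the same degrees has a smaller error.
\end{itemize}
\item \underline{Small prevalence.}
\begin{itemize}
\item \textbf{(Sharp threshold -- Theorems~\ref{thm:conv} and~\ref{thm:ach})} For general noise and dilution and any limit on the pool size, BP misdiagnoses a fraction $p^{1+\Omega(1)}$ of the individuals with $1+\eps$ times the number of tests that every non-adaptive scheme needs.
\item \textbf{(BP-specific converse -- Theorem~\ref{thm:uncoupled})} Without coupling, BP can require a constant factor more.
\end{itemize}
\end{itemize}

\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|}
\hline
\multicolumn{2}{|l|}{Fixed $p,\Delta,\Gamma$} & Error\\ \hline
Coupled, any decoder & Thm.~\ref{thm:main} & $\ge e(\pi^*)$\\
Coupled, BP & Thm.~\ref{thm:main} & $e(\pi^*)$\\
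Tree-like, any decoder & Thm.~\ref{thm:tree} & $\ge e(\pi_{\max})$\\ \hline\hline
\multicolumn{2}{|l|}{Small $p$, error $o(p)$} & Tests per $n\,h(p)$\\ \hline
Any scheme & Thm.~\ref{thm:conv} & $\ge 1/\max_{s\le\Gamma}I_s$\\
Coupled, BP & Thm.~\ref{thm:ach} & $1/I_\Gamma$\\
Uncoupled, BP & Thm.~\ref{thm:uncoupled} & $\ge 1/(\Gamma pD_0)$\\ \hline
\end{tabular}
\caption{Overview of the results, omitting lower-order terms. The notation and hypotheses are given in Sections~\ref{sec:fixed} and~\ref{sec:small}.}
\label{tab}
\end{table}

The results for fixed prevalence hold for any finite alphabet and any permutation-invariant channel, so they apply to sparse inference problems well beyond group testing. They also say more than the saturation of a threshold: BP is optimal on both sides of it.

We borrow the one-sided chain and the idea of shifting it from \cite{KRU11,Yedla,Kumar}, and the integration of extrinsic entropies from the area theorem \cite{Maxwell}. Three ingredients are new. First, inequalities between conditional mutual informations replace the symmetric calculus. Second, we integrate in two parameters, which bounds the entropy from both sides. Third, we prove generic uniqueness of the maximiser.

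We stress two limitations. At fixed $p$ we do \emph{not} prove that coupled schemes are the best of all schemes; this is obtained only as $p\to0$, and in the restricted sense of Theorem~\ref{thm:tree}. Moreover, the number of BP rounds is a constant that we do not bound explicitly.

\section{Fundamentals of Group Testing at Constant Prevalence}

\subsection{General Notation}

Let $\Omega$ and $\cY$ be finite sets and let $P$ be a distribution on $\Omega$ with full support and entropy $H_0$. All logarithms are natural. The statuses $\sigma_x$ of the $n$ individuals are i.i.d.\ with distribution $P$. Fix $\Delta,\Gamma\ge2$ and a channel $W(y\mid s_1,\dots,s_\Gamma)$ from $\Omega^\Gamma$ to $\cY$ that is invariant under permutations of its inputs.

A pooling scheme is a bipartite multigraph $\cG$ between individuals and $m$ tests, chosen independently of $\sigma$. We write $\partial$ for neighbourhoods. Given $\sigma$, the results $\hat\sigma_a\sim W(\,\cdot\mid\sigma_{\partial a})$ are independent. The \emph{error} of a decoder is the expected fraction of individuals whose status it reports incorrectly.

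We use two auxiliary parameters $t,\delta\in[0,1]$. Each test is kept with probability $t$ and is otherwise discarded, and each status is revealed with probability $\delta$, all independently. The plain model is $(t,\delta)=(1,0)$, and $\delta>0$ occurs only in the proofs. We write $\cD$ for everything that the decoder sees, including $\cG$.

\subsection{Pooling Scheme}

Fix $w\ge2$, put $L=w^2$, and let $n=NL$ with $N$ a multiple of $w\Gamma$. The scheme $\cG_w$ follows \cite{KRU11}. It has compartments $V[1],\dots,V[L]$ of $N$ individuals each, and compartments $F[1],\dots,F[L+w-1]$ of $N\Delta/\Gamma$ tests each.

Give every individual $\Delta$ clones and every test $\Gamma$ clones. In each compartment, split the $N\Delta$ clones uniformly at random into equal classes $0,\dots,w-1$. Match class $k$ of $V[i]$ to class $k$ of $F[i+k]$ uniformly at random; we call $k$ the \emph{offset} of these edges. Each test clone that remains unmatched receives a \emph{control sample}, whose status is drawn independently from $P$ and is known to the decoder.

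Every individual is tested $\Delta$ times, every pool has size $\Gamma$, and
\[ m\le(1+1/w)\,\Delta n/\Gamma .\]
There are at most $\Delta n/w$ controls. If the result depends only on whether the pool contains an infected sample, no physical controls are needed. A healthy control is then an empty slot, and a test with an infected control can be simulated.

We use only the following standard property of the configuration model (see, e.g., \cite{RU}). For fixed $r$ and $N\to\infty$, the radius-$r$ neighbourhood of a random node of a given compartment is a tree with probability $1-o(1)$, and its offsets are asymptotically independent and uniform. Our results therefore also hold for any deterministic scheme with these local statistics.

\subsection{Choice of recovery algorithm}

BP passes distributions on $\Omega$ along the edges. Initially $\mu_{x\to a}=P$, while a control always sends the point mass at its status. Each of $\ell$ rounds applies the updates
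\begin{align*}
\hat\mu_{a\to x}(s)&\propto\sum_{\tau\in\Omega^{\partial a}:\,\tau_x=s}W(\hat\sigma_a\mid\tau)\prod_{y\in\partial a\setminus x}\mu_{y\to a}(\tau_y),\\
\mu_{x\to a}(s)&\propto P(s)\prod_{b\in\partial x\setminus a}\hat\mu_{b\to x}(s),
\end{align*}
where discarded tests send constant messages. The \emph{belief} of $x$ is $\mu^\ell_x(s)\propto P(s)\prod_{b\in\partial x}\hat\mu_{b\to x}(s)$, and BP reports a status of largest belief. For fixed $\ell$ this takes time $O(n)$. If the relevant neighbourhood of $x$ is a tree, then $\mu_x^\ell$ is the exact posterior given the data in that neighbourhood.

\subsection{Comparing experiments}

An \emph{experiment} is a random variable $A$ that is observed in order to learn about a status $\sigma\sim P$. Its \emph{law} is the distribution $\pi$ of the posterior $\mu=\pr(\sigma=\cdot\mid A)$. The possible laws form the set $\Pi$ of probability measures on the simplex with mean $P$, which is weakly compact. An average of laws describes an experiment chosen at random, with the choice known to the observer. Let $\bot$ and $\top$ be the laws of observing nothing and of observing $\sigma$. Several experiments on the same status are always taken to be conditionally independent given that status, unless one is declared to be a garbling of another.

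Write $\pi'\preceq\pi$ if $\int\varphi\,d\pi'\le\int\varphi\,d\pi$ for all continuous convex $\varphi$. By Blackwell's theorem \cite{Blackwell}, this holds if and only if the experiments can be coupled so that $A'$ is a \emph{garbling} of $A$, that is, $\sigma\to A\to A'$ is a Markov chain. The relation $\preceq$ is a closed partial order that is preserved by averaging. By compactness, monotone sequences converge. The quantities
\[ H(\pi)=H(\sigma\mid A),\qquad \err(\pi)=\int\big(1-\max_s\mu(s)\big)\,d\pi \]
are non-increasing in $\pi$. Since entropy is strictly concave,
\begin{equation}\label{eq:strict}
\pi'\preceq\pi\ \text{ and }\ H(\pi')\le H(\pi)\quad\Longrightarrow\quad\pi'=\pi .
\end{equation}

\subsection{Density evolution and the Bethe entropy}

Let $\sigma_1,\dots,\sigma_\Gamma$ be i.i.d.\ statuses with test result $Y$. Let $Y^t$ equal $Y$ with probability $t$ and an erasure otherwise. Let $A_i$ be independent experiments on the $\sigma_i$ with law $\pi$. For a single status $\sigma$, let $A$ be an experiment with law $\pi$, let $\hat A,\hat A_1,\dots,\hat A_\Delta$ be experiments with law $\hat\pi$, and let $S$ reveal $\sigma$ with probability $\delta$. Define
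\begin{itemize}
\item $\sC_t\pi$ as the law of $(Y^t,A_2,\dots,A_\Gamma)$, as an experiment on $\sigma_1$;
\item $\sV_\delta\hat\pi$ as the law of $(S,\hat A_1,\dots,\hat A_{\Delta-1})$;
\item $\sM\hat\pi$ as the law of $(\hat A_1,\dots,\hat A_\Delta)$.
\end{itemize}
Garbling the inputs garbles the output, so these maps are non-decreasing in their arguments and in $t$ and $\delta$. They are continuous by Fact~\ref{fact:cont}. We drop subscripts that are clear from the context.

A \emph{fixed point} at $(t,\delta)$ is a law with $\pi=\sV_\delta\sC_t\pi$. The fixed points form a compact set. Iterating $\sV\sC$ from $\top$ yields the greatest one, $\pi_{\max}$. The \emph{Bethe entropy} is
\begin{align*}
\cB_{t,\delta}(\pi,\hat\pi)={}&H(\sigma\mid S,\hat A_1,\dots,\hat A_\Delta)-\Delta H(\sigma\mid A,\hat A)\\
&+\tfrac\Delta\Gamma H(\sigma_1,\dots,\sigma_\Gamma\mid Y^t,A_1,\dots,A_\Gamma).
\end{align*}
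We abbreviate $\cB_{t,\delta}(\pi)=\cB_{t,\delta}(\pi,\sC_t\pi)$ and set
\[ \Phi(t,\delta)=\max\{\cB_{t,\delta}(\pi):\ \pi=\sV_\delta\sC_t\pi\}. \]
A \emph{maximiser} is a fixed point that attains this maximum.

\section{Group Testing with $\Delta$-Divisible Individuals and $\Gamma$-Sized Tests}\label{sec:fixed}

\subsection{Results}

Throughout this subsection $\delta=0$. We write
\[ e(\pi)=\err(\sM\sC_t\pi),\qquad \eps_w=3\Delta H_0/\sqrt w .\]
Our first result determines the uncertainty that remains after testing.

\begin{theorem}\label{thm:entropy}
For all $t\in[0,1]$ and $w\ge2$, the scheme $\cG_w$ satisfies
\[ \limsup_{N\to\infty}\Big|\frac1nH(\sigma\mid\cD)-\Phi(t,0)\Big|\le\eps_w .\]
\end{theorem}

Call $t$ \emph{regular} if there is exactly one maximiser $\pi^*$ at $(t,0)$. Let $\mu_x=\pr(\sigma_x=\cdot\mid\cD)$ be the true posterior of $x$. The following is our main result.

\begin{theorem}\label{thm:main}
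Let $t\in(0,1]$ be regular and let $\eps>0$. If $w$ is large enough, $\ell$ is large enough given $w$, and $N$ is large enough given $w$ and $\ell$, then the following hold on $\cG_w$.
\begin{enumerate}
\item The beliefs satisfy $\frac1n\sum_x\Erw\|\mu^\ell_x-\mu_x\|_1\le\eps$.
\item The error of BP is at most $e(\pi^*)+\eps$.
\item The error of every decoder, efficient or not, is at least $e(\pi^*)-\eps$.
\end{enumerate}
\end{theorem}

The first part implies that BP is also optimal for any other per-individual loss, such as unequal costs for false positives and false negatives. Regularity excludes only the points of phase transition.

\begin{theorem}\label{thm:unique}
All but countably many $t\in(0,1]$ are regular.
\end{theorem}

Thus, even if $t=1$ is not regular, Theorem~\ref{thm:main} applies once an arbitrarily small fraction of the tests is discarded.

Finally, call a sequence of schemes \emph{tree-like} if all degrees equal $\Delta$ and $\Gamma$, there are no controls, and for each $r$ all but $o(n)$ individuals have an acyclic radius-$r$ neighbourhood. The random regular scheme used in \cite{Gebhard} is an example. A standard genie argument gives the following.

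\begin{theorem}\label{thm:tree}
On tree-like schemes, every decoder has error at least $e(\pi_{\max})-o(1)$.
\end{theorem}

\subsubsection{Overview of proofs}
\begin{itemize}
\item We first show that the Bethe entropy increases along every monotone trajectory of density evolution. Hence $\Phi$ is convex in each variable, and its slopes can be read off from a maximiser.
\item Next we show that BP on $\cG_w$ learns at least as much as a fixed point whose Bethe entropy is within $O(1/w)$ of $\Phi$.
\item The optimal decoder learns at least as much as BP. This bounds both partial derivatives of the true conditional entropy. Integrating in $\delta$ bounds the entropy from above, and integrating in $t$ bounds it from below. The two bounds agree, which proves Theorem~\ref{thm:entropy}.
\item As the bounds agree, the optimal decoder cannot learn more than BP. This leads to Theorems~\ref{thm:main} and~\ref{thm:unique}.
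\end{itemize}

\subsection{Properties of the Bethe entropy}

Fix $(t,\delta)$ and define
\begin{align*}
\ip\pi{\hat\pi}&=H(\sigma\mid A,\hat A),\\
v(\hat\pi)&=\tfrac1\Delta H(\sigma\mid S,\hat A_1,\dots,\hat A_\Delta),\\
c(\pi)&=\tfrac1\Gamma H(\sigma_1,\dots,\sigma_\Gamma\mid Y^t,A_1,\dots,A_\Gamma),
\end{align*}
so that $\cB(\pi,\hat\pi)=\Delta\big(v(\hat\pi)+c(\pi)-\ip\pi{\hat\pi}\big)$. The form $\ip\cdot\cdot$ is symmetric and affine in each argument, and we extend it bilinearly to differences of laws.

\begin{lemma}\label{lem:form}
If $\pi'\preceq\pi$ and $\hat\pi'\preceq\hat\pi$, then
\[ 0\le\ip{\pi'-\pi}{\hat\pi}\le\ip{\pi'-\pi}{\hat\pi'}\le H(\pi')-H(\pi). \]
In particular, $\ip{\pi'-\pi}{\hat\pi'-\hat\pi}\ge0$.
\end{lemma}
\begin{IEEEproof}
Let $A'$ and $\hat A'$ be garblings of $A$ and $\hat A$. Then $\ip{\pi'-\pi}{\hat\pi}=I(\sigma;A\mid A',\hat A)\ge0$. The pairs $(A,A')$ and $(\hat A,\hat A')$ are independent given $\sigma$, so
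\begin{align*}
I(\sigma;A\mid A',\hat A')&=I(\sigma,\hat A;A\mid A',\hat A')\\
&\ge I(\sigma;A\mid A',\hat A).
\end{align*}
This is the middle inequality. Applying it to $\bot\preceq\hat\pi'$ gives the last one.
\end{IEEEproof}

The functionals $c$ and $v$ need not be convex. However, they lie above their tangents along comparable pairs, which is all that we need.

\begin{lemma}\label{lem:tangent}
If $\pi,\pi'$ are comparable and $\hat\pi,\hat\pi'$ are comparable, then
\begin{align*}
c(\pi')-c(\pi)&\ge\ip{\pi'-\pi}{\sC\pi},\\
v(\hat\pi')-v(\hat\pi)&\ge\ip{\sV\hat\pi}{\hat\pi'-\hat\pi}.
\end{align*}
\end{lemma}
\begin{IEEEproof}
Change the laws of $A_1,\dots,A_\Gamma$ from $\pi$ to $\pi'$ one at a time. In step $i$, write the joint entropy as the entropy of $\sigma_i$ plus the entropy of the other statuses given $\sigma_i$. The second term does not involve $A_i$. Hence step $i$ changes $\Gamma c$ by $\ip{\pi'-\pi}{\rho_i}$, where $\rho_i$ is the law of $(Y^t,(A_j)_{j\ne i})$ as an experiment on $\sigma_i$. If $\pi'\preceq\pi$, then $\rho_i\preceq\sC\pi$, and if $\pi'\succeq\pi$, then $\rho_i\succeq\sC\pi$. In both cases Lemma~\ref{lem:form} gives $\ip{\pi'-\pi}{\rho_i-\sC\pi}\ge0$. Averaging over $i$ proves the first inequality. The second follows in the same way by changing $\hat A_1,\dots,\hat A_\Delta$ one at a time.
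\end{IEEEproof}

Call $(\pi,\hat\pi)$ \emph{ascending} if $\pi\preceq\sV\hat\pi$ and $\hat\pi\preceq\sC\pi$, and \emph{descending} if both relations are reversed.

\begin{lemma}\label{lem:lyap}
If $(\pi,\hat\pi)$ is ascending or descending at $(t,\delta)$, then $\cB_{t,\delta}(\pi,\hat\pi)\le\Phi(t,\delta)$.
\end{lemma}
\begin{IEEEproof}
Replace $\pi$ by $\pi'=\sV\hat\pi$. The new pair is of the same kind. By Lemmas~\ref{lem:tangent} and~\ref{lem:form},
\[ \cB(\pi',\hat\pi)-\cB(\pi,\hat\pi)\ge\Delta\ip{\pi'-\pi}{\sC\pi-\hat\pi}\ge0, \]
because the two differences point in the same direction. Likewise, replacing $\hat\pi$ by $\sC\pi$ preserves the kind of the pair and does not decrease $\cB$. Alternating these steps gives a monotone sequence. Its limit has the form $(\pi_\infty,\sC\pi_\infty)$ for a fixed point $\pi_\infty$.
\end{IEEEproof}

For a given pair, $\cB_{t,\delta}(\pi,\hat\pi)$ is affine in $\delta$ with slope $-f(\hat\pi)$ and affine in $t$ with slope $-\frac\Delta\Gamma g(\pi)$, where
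\begin{align*}
f(\hat\pi)&=H(\sM\hat\pi)\in[0,H_0],\\
g(\pi)&=I(\sigma_1,\dots,\sigma_\Gamma;Y\mid A_1,\dots,A_\Gamma)\in[0,\Gamma H_0].
\end{align*}
Since $g(\pi)=H(Y\mid A_1,\dots,A_\Gamma)-H(Y\mid\sigma_1,\dots,\sigma_\Gamma)$, both $f$ and $g$ are non-increasing.

\begin{corollary}\label{cor:slope}
If $\pi$ is a fixed point at $(t,\delta)$, then for all $t',\delta'\in[0,1]$,
\begin{align}
\Phi(t',\delta)&\ge\cB_{t,\delta}(\pi)+(t-t')\tfrac\Delta\Gamma g(\pi),\label{eq:slopet}\\
\Phi(t,\delta')&\ge\cB_{t,\delta}(\pi)+(\delta-\delta')f(\sC_t\pi).\label{eq:sloped}
\end{align}
The function $\Phi$ is Lipschitz, and it is convex and non-increasing in each variable. Moreover, $\Phi(t,1)=0$ and $\Phi(0,\delta)=(1-\delta)H_0$.
\end{corollary}
\begin{IEEEproof}
The pair $(\pi,\sC_t\pi)$ becomes ascending if one parameter is increased, and descending if it is decreased. Thus Lemma~\ref{lem:lyap} gives both inequalities. Applied to maximisers, they show that in each variable $\Phi$ has a supporting line of bounded non-positive slope at every point. Finally, $\delta=1$ forces $\pi=\top$, and $t=0$ forces $\sC_t\pi=\bot$, which gives the boundary values.
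\end{IEEEproof}

\subsection{Threshold saturation}

Fix $(t,\delta)$ and $w$. For a sequence $(\rho_i)_{i\in\ZZ}$ of laws, define
\begin{equation}\label{eq:avg}
\bar\rho_j=\frac1w\sum_{k=0}^{w-1}\rho_{j-k},\quad
\hat\rho_j=\sC\bar\rho_j,\quad
\tilde\rho_i=\frac1w\sum_{k=0}^{w-1}\hat\rho_{i+k}.
\end{equation}
The data within $r$ rounds of BP upstream of an edge leaving $V[i]$, including any revealed statuses, form an experiment on the sender. By the local structure of $\cG_w$, its law converges as $N\to\infty$ to $\pi_i^r$, where
\[ \pi_i^0=\bot,\qquad \pi_i^{r+1}=\sV\tilde\pi_i^{\,r}\qquad(1\le i\le L), \]
and $\pi^r_i=\top$ for all other $i$, accounting for the controls. This recursion is non-decreasing in $r$ and in $t$. Denote its limit by $(\pi_i^\infty)_{i\in\ZZ}$.

\begin{proposition}\label{prop:sat}
To every fixed point $\pi$ one can assign a fixed point $\pi^{[w]}\preceq\pi$, non-decreasing in $\pi$, such that $\pi_i^\infty\succeq\pi^{[w]}$ for all $i$ and
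\[ \cB(\pi^{[w]})\ge\cB(\pi)-\Delta H_0/w .\]
\end{proposition}
\begin{IEEEproof}
We run the recursion on a one-sided chain with boundary $\pi$. Let $\rho_i^r=\pi$ for $i\le0$, and let $\rho_i^0=\bot$ and $\rho_i^{r+1}=\sV\tilde\rho_i^{\,r}$ for $i\ge1$. By induction on $r$, the law $\rho_i^r$ is non-decreasing in $r$ and in $\pi$, is non-increasing in $i$, and satisfies $\rho_i^r\preceq\pi$ and $\rho^r_i\preceq\pi_i^r$. Put
\[ \rho_i=\lim_{r\to\infty}\rho_i^r,\qquad \pi^{[w]}=\lim_{i\to\infty}\rho_i .\]
For $i\ge1$ we have $\rho_i=\sV\tilde\rho_i$, so $\pi^{[w]}$ is a fixed point. It has the asserted order properties. For $i\le0$ we have $\sV\tilde\rho_i\preceq\sV\sC\pi=\rho_i$. Hence
\begin{equation}\label{eq:super}
\sV\tilde\rho_i\preceq\rho_i\qquad\text{for all }i\in\ZZ .
\end{equation}

It remains to compare the Bethe entropies. All the sequences in \eqref{eq:avg} are non-increasing. The sequences $\rho$ and $\bar\rho$ run from $\pi$ to $\pi^{[w]}$, while $\hat\rho$ and $\tilde\rho$ run from $\sC\pi$ to $\sC\pi^{[w]}$. Write $d\rho_i=\rho_{i+1}-\rho_i$, and similarly for the other sequences. By Lemma~\ref{lem:form}, all the series below have non-negative terms and converge.

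Telescoping and using Lemma~\ref{lem:tangent}, and then \eqref{eq:super} with Lemma~\ref{lem:form}, we get
\[ v(\sC\pi^{[w]})-v(\sC\pi)\ge\sum_i\ip{\sV\tilde\rho_i}{d\tilde\rho_i}\ge\sum_i\ip{\rho_i}{d\tilde\rho_i}. \]
Similarly, Lemma~\ref{lem:tangent} and the substitution $i=j-k$ give
\[ c(\pi^{[w]})-c(\pi)\ge\sum_j\ip{d\bar\rho_j}{\hat\rho_j}=\sum_i\ip{d\rho_i}{\tilde\rho_i}. \]
By bilinearity,
\begin{align*}
&\ip{\pi^{[w]}}{\sC\pi^{[w]}}-\ip\pi{\sC\pi}\\
&\qquad=\sum_i\big(\ip{\rho_i}{d\tilde\rho_i}+\ip{d\rho_i}{\tilde\rho_i}+\ip{d\rho_i}{d\tilde\rho_i}\big).
\end{align*}
The first-order terms cancel, and we are left with
\[ \cB(\pi^{[w]})-\cB(\pi)\ge-\Delta\sum_i\ip{d\rho_i}{d\tilde\rho_i}. \]
Since $d\tilde\rho_i=(\hat\rho_{i+w}-\hat\rho_i)/w$, Lemma~\ref{lem:form} yields
\[ \ip{d\rho_i}{d\tilde\rho_i}\le\big(H(\rho_{i+1})-H(\rho_i)\big)/w . \]
These bounds sum to at most $H_0/w$.
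\end{IEEEproof}

\subsection{The residual entropy: Proof of Theorem~\ref{thm:entropy}}

Let $F_N(t,\delta)=\frac1nH(\sigma\mid\cD)$. We prove the stronger statement that for all $(t,\delta)$,
\begin{equation}\label{eq:entropy}
\limsup_{N\to\infty}|F_N(t,\delta)-\Phi(t,\delta)|\le\eps_w .
\end{equation}
Let $\cD_{-x}$ and $\cD_{-a}$ be the data without the possible revelation of $\sigma_x$ and without the result of $a$, respectively. The entropy is affine in each of the independent revelation and retention probabilities. Therefore
\begin{align*}
-\partial_\delta F_N&=\frac1n\sum_xH(\sigma_x\mid\cD_{-x}),\\
-\partial_tF_N&=\frac1n\sum_a\big(H(\hat\sigma_a\mid\cD_{-a})-H(\hat\sigma_a\mid\sigma,\cD_{-a})\big).
\end{align*}
Both expressions are bounded uniformly in $N$. They are non-increasing in $t$ and $\delta$, so $F_N$ is convex in each variable.

\begin{lemma}\label{lem:local}
For every fixed point $\pi$ at $(t,\delta)$,
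\begin{align*}
\limsup_{N\to\infty}\,(-\partial_\delta F_N)&\le f(\sC_t\pi^{[w]}),\\
\limsup_{N\to\infty}\,(-\partial_tF_N)&\le(1+1/w)\tfrac\Delta\Gamma\,g(\pi^{[w]}).
\end{align*}
\end{lemma}
\begin{IEEEproof}
Replacing $\cD_{-x}$ or $\cD_{-a}$ by the data in a bounded neighbourhood can only increase $H(\sigma_x\mid\cD_{-x})$ or $H(\hat\sigma_a\mid\cD_{-a})$. Hence, for every $r$, the average summand over $V[i]$ is at most $f(\tilde\pi_i^{\,r})+o(1)$, and the average summand over $F[j]$ is at most $g(\bar\pi_j^{\,r})+o(1)$. Let $r\to\infty$. By Proposition~\ref{prop:sat}, $\bar\pi_j^\infty\succeq\pi^{[w]}$ and $\tilde\pi_i^\infty\succeq\sC_t\pi^{[w]}$. The lemma follows since $f$ and $g$ are non-increasing and $m\le(1+1/w)\Delta n/\Gamma$.
\end{IEEEproof}

Put $\eta=\Delta H_0/w$ and $u=w^{-1/2}$. Apply Lemma~\ref{lem:local} to a maximiser $\pi$, so that $\cB(\pi^{[w]})\ge\Phi-\eta$. Corollary~\ref{cor:slope}, applied to $\pi^{[w]}$ with $\delta'=\delta-u$ and $t'=t-u$, gives
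\begin{align}
\limsup_N(-\partial_\delta F_N)&\le\frac{\Phi(t,\delta-u)-\Phi(t,\delta)+\eta}u,\label{eq:dd}\\
\limsup_N(-\partial_tF_N)&\le\frac{\Phi(t-u,\delta)-\Phi(t,\delta)+\eta}u+\eta,\label{eq:dt}
\end{align}
for $\delta\ge u$ and $t\ge u$, respectively. The left-hand sides are always at most $H_0$ and $\Delta H_0+\eta$.

\emph{Upper bound.} We have $F_N(t,1)=0$. Integrate $-\partial_\delta F_N$ from $\delta$ to $1$, using the trivial bound on the first stretch of length $u$ and \eqref{eq:dd} afterwards. The difference quotients telescope, and $\Phi$ is non-increasing and non-negative. Thus Fatou's lemma gives
\[ \limsup_NF_N(t,\delta)\le\Phi(t,\delta)+uH_0+\eta/u .\]

\emph{Lower bound.} We have $F_N(0,\delta)=\Phi(0,\delta)$. Integrating $-\partial_tF_N$ from $0$ to $t$ in the same way, now with \eqref{eq:dt}, gives
\begin{align*}
&\limsup_N\big(F_N(0,\delta)-F_N(t,\delta)\big)\\
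&\qquad\le\Phi(0,\delta)-\Phi(t,\delta)+u\Delta H_0+\eta/u+\eta .
\end{align*}
Both error terms are at most $\eps_w$, which proves \eqref{eq:entropy}. \hfill$\blacksquare$

\subsection{Optimality of BP: Proof of Theorem~\ref{thm:main}}

Let $\nu^*=\sM\sC_t\pi^*$. As $N\to\infty$ and then $\ell\to\infty$, the law of the belief of a random individual converges to
\[ \nu_w=\frac1L\sum_{i=1}^L\sM\tilde\pi_i^\infty\ \succeq\ \sM\sC_t(\pi^*)^{[w]} .\]
By Proposition~\ref{prop:sat}, every limit point of $(\pi^*)^{[w]}$ as $w\to\infty$ is a maximiser, and so equals $\pi^*$. Consequently, every limit point $\nu$ of $\nu_w$ satisfies $\nu\succeq\nu^*$.

We now show that the true posteriors are no more informative than $\nu^*$. Put
\[ E_N=\frac1n\sum_xH(\sigma_x\mid\cD)=-\partial_\delta F_N(t,0). \]
Let $\delta=w^{-1/4}$ and let $\pi_\delta$ be a maximiser at $(t,\delta)$. Convexity of $F_N$, followed by \eqref{eq:entropy} and \eqref{eq:sloped}, gives
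\begin{align*}
\liminf_NE_N&\ge\frac{\Phi(t,0)-\Phi(t,\delta)-2\eps_w}\delta\\
&\ge f(\sC_t\pi_\delta)-2\eps_w/\delta .
\end{align*}
As $w\to\infty$ we have $\eps_w/\delta\to0$. Every limit point of $\pi_\delta$ is a maximiser at $(t,0)$, by continuity of $\Phi$, so $\pi_\delta\to\pi^*$. Since the beliefs use only part of $\cD$, we obtain
\begin{equation}\label{eq:sandwich}
H(\nu^*)-o_w(1)\le\liminf_NE_N\le H(\nu_w).
\end{equation}
Thus every limit point $\nu$ also satisfies $H(\nu)\ge H(\nu^*)$, and \eqref{eq:strict} shows that $\nu_w\to\nu^*$. The error of BP tends to $\err(\nu_w)$, and $\err(\nu^*)=e(\pi^*)$, so part 2 follows.

Let $\mu'_x$ be the posterior of $x$ given the data that BP uses for $x$ in $\ell$ rounds. Then $\mu'_x=\mu_x^\ell$ for all but an expected $o(n)$ individuals. By Pinsker's inequality,
\[ \Erw\|\mu_x-\mu_x'\|_1^2\le2\big(\Erw H(\mu_x')-\Erw H(\mu_x)\big). \]
By \eqref{eq:sandwich} and $\nu_w\to\nu^*$, the average of the right-hand side over $x$ vanishes as $N$, $\ell$ and $w$ tend to infinity in this order. This proves part 1. Finally, every decoder has error at least $\frac1n\sum_x\Erw[1-\max_s\mu_x(s)]$. By part 1, this tends to $\err(\nu^*)$ in the same limit, which proves part 3. \hfill$\blacksquare$

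\subsection{Uniqueness of the maximiser: Proof of Theorem~\ref{thm:unique}}

We first show that $g$ separates comparable fixed points.

\begin{claim}\label{claim:inj}
Let $t>0$, and let $\pi\preceq\pi'$ be fixed points at $(t,0)$ with $g(\pi)=g(\pi')$. Then $\pi=\pi'$.
\end{claim}
\begin{IEEEproof}
Let $A_i$ be a garbling of $A_i'$ for each $i$. For $y\in\cY$ define random vectors in $\mathbb R^\Omega$ by
\begin{align*}
\lambda_y(s)&=\pr(Y=y\mid\sigma_1=s,A_2,\dots,A_\Gamma),\\
\lambda'_y(s)&=\pr(Y=y\mid\sigma_1=s,A'_2,\dots,A'_\Gamma).
\end{align*}
Then $\lambda_y=\Erw[\lambda_y'\mid A_2,\dots,A_\Gamma]$. By assumption, the chain
\begin{align*}
H(Y\mid A_1',\dots,A'_\Gamma)&\le H(Y\mid A_1',A_2,\dots,A_\Gamma)\\
&\le H(Y\mid A_1,\dots,A_\Gamma)
\end{align*}
holds with equality. Hence the first two conditional distributions of $Y$ agree almost surely. That is, $\sum_s\mu'(s)(\lambda'_y(s)-\lambda_y(s))=0$, where $\mu'\sim\pi'$ is the posterior given $A_1'$. As $\mu'$ is independent of $(\lambda_y,\lambda'_y)$, the vector $\lambda_y'-\lambda_y$ is almost surely orthogonal to the linear span $U$ of the support of $\pi'$.

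Because $\Delta\ge2$, we have $\sC_t\pi'\preceq\sV_0\sC_t\pi'=\pi'$, so $\sC_t\pi'$ is supported on $U$. When the test is kept and $Y=y$, the corresponding posterior is proportional to the coordinatewise product $P\lambda_y'$. Since $t>0$, it follows that $P\lambda'_y\in U$ almost surely. Taking conditional expectations gives $P\lambda_y\in U$. Therefore
\[ \sum_sP(s)\big(\lambda_y'(s)-\lambda_y(s)\big)^2=0 .\]
Thus $\lambda_y=\lambda'_y$ for all $y$, whence $\sC_t\pi=\sC_t\pi'$ and $\pi=\pi'$.
\end{IEEEproof}

The convex function $\Phi(\cdot,0)$ is differentiable at all but countably many points. Let $t\in(0,1)$ be a point of differentiability, and write the derivative as $-\frac\Delta\Gamma g^*$. By \eqref{eq:slopet}, every maximiser $\pi$ has $g(\pi)=g^*$.

Choose a sequence $w\to\infty$ along which $\pi_{\max}^{[w]}$ converges, say to the fixed point $\pi^\sharp$. We show that every maximiser $\pi$ equals $\pi^\sharp$. Any limit point of $\pi^{[w]}$ is a maximiser below $\pi$, so it equals $\pi$ by Claim~\ref{claim:inj}. Since $\pi^{[w]}\preceq\pi_{\max}^{[w]}$, we get $\pi\preceq\pi^\sharp$, and thus $g(\pi^\sharp)\le g^*$.

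Conversely, Lemma~\ref{lem:local}, convexity of $F_N$ and \eqref{eq:entropy} give, for $0<u<1-t$,
\[ \Big(1+\frac1w\Big)\frac\Delta\Gamma g(\pi_{\max}^{[w]})\ge\frac{\Phi(t,0)-\Phi(t+u,0)-2\eps_w}u .\]
Letting $w\to\infty$ and then $u\to0$ yields $g(\pi^\sharp)\ge g^*$. A second application of Claim~\ref{claim:inj} gives $\pi=\pi^\sharp$. \hfill$\blacksquare$

\subsection{A converse for tree-like schemes: Proof of Theorem~\ref{thm:tree}}

Fix $r\ge1$ and an individual $x$ with an acyclic radius-$2r$ neighbourhood. Reveal the statuses of the individuals at distance $2r$ from $x$. This cannot increase the optimal error, and it makes all data outside the neighbourhood irrelevant. The posterior of $x$ then has law $\sM\sC(\sV\sC)^{r-1}\top$. As $r\to\infty$, this converges to $\sM\sC\pi_{\max}$. \hfill$\blacksquare$

\section{Group Testing at Small Prevalence}\label{sec:small}

We now compare coupled schemes with all non-adaptive schemes when $p$ is a small constant.

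\subsection{Results}

Let $\Omega=\{0,1\}$, $P(1)=p$ and $(t,\delta)=(1,0)$, and let $h$ be the binary entropy function. To model dilution, we allow each pool size $s$ its own channel $W_s$. Let
\[ I_s=I(\sigma_1,\dots,\sigma_s;Y) \]
be the information carried by one test of size $s$. We begin with the usual capacity bound.

\begin{theorem}\label{thm:conv}
Let $\eps\in(0,1)$ and let $p$ be small enough given $\eps$. On any non-adaptive scheme with pools of size at most $\Gamma$ and
\[ m\le(1-\eps)\,n\,h(p)\big/\max_{s\le\Gamma}I_s, \]
every decoder has error at least $\eps p/2$.
\end{theorem}

Call $W=W_\Gamma$ \emph{$\kappa$-proper} if all its entries are at least $\kappa$ and $I_\Gamma\ge\kappa\Gamma p$. The second condition says that the test is informative. It allows constant pool sizes as well as $\Gamma=\Theta(1/p)$.

\begin{theorem}\label{thm:ach}
For $\kappa,\eps\in(0,1)$ there are $c,p_0>0$ such that the following holds for all $p<p_0$, all $\Gamma\ge2$ and all $\kappa$-proper $W$. Let
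\[ \Delta=\lceil(1+\eps)\Gamma h(p)/I_\Gamma\rceil,\qquad w\ge4\Delta/\eps .\]
Then $\cG_w$ has at most $(1+2\eps)n\,h(p)/I_\Gamma$ tests, and for large $\ell$ and $N$ the error of BP is at most $p^{1+c}$.
\end{theorem}

Using the most informative admissible pool size, we match Theorem~\ref{thm:conv} whenever that size is at least two and its channel is proper. Noiseless tests with $\Gamma=\Theta(1/p)$ are also covered, since the decoder may flip each result with a small probability itself.

Coupling is essential for this result. Let $D_0$ be the Kullback--Leibler divergence of the distribution of $Y$ given $\sigma_1=1$ from its distribution given $\sigma_1=0$.

\begin{theorem}\label{thm:uncoupled}
For $\kappa,\eps\in(0,1)$ there is $p_0>0$ such that the following holds for $p<p_0$ and $\kappa$-proper $W$. Suppose that $\Delta\le\frac3\kappa\ln\frac1p$ and $\Delta D_0\le(1-\eps)\ln\frac1p$. Then on tree-like schemes, BP with any fixed number of rounds has error at least $(1-\eps)p-o(1)$.
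\end{theorem}

For example, take symmetric noise with capacity $C$ and $\Gamma\sim(\ln2)/p$. Both $I_\Gamma$ and $D_0$ then tend to $C$. With coupling, $\Delta\sim(\ln2)\ln(1/p)/C$ suffices, whereas without it BP needs $\Delta\gtrsim\ln(1/p)/C$. At this pool size, coupling thus saves a factor of $\ln2$ in both the number of tests and the number of portions per sample.

\subsection{Universal converse: Proof of Theorem~\ref{thm:conv}}

The results are independent given $\sigma$, so $I(\sigma;\hat\sigma\mid\cG)\le m\max_{s\le\Gamma}I_s$. If the error is $\xi\le1/2$, then Fano's inequality and concavity give $H(\sigma\mid\hat\sigma,\cG)\le nh(\xi)$. Hence $h(\xi)\ge\eps h(p)$. Since $h(\eps p/2)/h(p)\to\eps/2$ as $p\to0$, we obtain $\xi\ge\eps p/2$. \hfill$\blacksquare$

\subsection{Algorithmic achievability: Proof of Theorem~\ref{thm:ach}}

Implicit constants below depend only on $\kappa$ and $\eps$. We identify a posterior with the probability $\mu$ of infection, so that
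\begin{equation}\label{eq:second}
\Erw\mu^2=p\,\Erw[\mu\mid\sigma=1].
\end{equation}

\begin{lemma}\label{lem:var}
For $\kappa$-proper $W$, every $\pi\in\Pi$ and $\mu\sim\pi$,
\[ \sum_y\Var\,\pr(Y=y\mid A_1,\dots,A_\Gamma)\le2\Gamma\,\Erw\mu^2 .\]
The same bound holds for $\pr(Y=y\mid\sigma_1=s,A_2,\dots,A_\Gamma)$. Moreover, $I_\Gamma-g(\pi)\le2\Gamma\,\Erw\mu^2/\kappa$.
\end{lemma}
\begin{IEEEproof}
These probabilities are affine in each of the independent posteriors. The slopes $b_y$ in one posterior are the entries of a difference of two distributions, so $\sum_yb_y^2\le2$. The Efron--Stein inequality now gives the first two bounds. Finally, $I_\Gamma-g(\pi)=I(Y;A_1,\dots,A_\Gamma)$. Bounding relative entropy by the $\chi^2$-divergence and using $\pr(Y=y)\ge\kappa$ gives the third.
\end{IEEEproof}

Taking $\pi=\top$ shows that $\kappa\le I_\Gamma/(\Gamma p)\le2/\kappa$. Hence $\Delta=\Theta(\ln(1/p))$, and the bound on the number of tests follows for small $p$.

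Let $t_0=(1+\eps)^{-1/3}$. Apply Proposition~\ref{prop:sat} to a maximiser at $(t_0,0)$, and call the resulting fixed point $\pi$. Since $\Phi\ge0$, we have $\cB_{t_0,0}(\pi)\ge-\Delta h(p)/w$. Thus \eqref{eq:slopet} with $t'=0$ gives
\[ t_0\tfrac\Delta\Gamma g(\pi)\le(1+\Delta/w)h(p)\le h(p)/t_0, \]
where we used $1+\eps/4\le(1+\eps)^{1/3}$. By the choice of $\Delta$, this implies $g(\pi)\le t_0I_\Gamma$. Lemma~\ref{lem:var} and \eqref{eq:second} then yield
\[ \Erw[\mu\mid\sigma=1]\ge\gamma:=(1-t_0)\kappa^2/2\qquad(\mu\sim\pi). \]
In particular, $\pr(\mu\ge\gamma/2\mid\sigma=1)\ge\gamma/2$.

Let $D(\pi)$ be the mean, given $\sigma=1$, of the log-likelihood ratio of an experiment with law $\sC_1\pi$. For $\sC_{t_0}\pi$ the corresponding mean is $t_0D(\pi)$. Both ratios are at most $\ln(1/\kappa)$ in absolute value. Since $\pi=\sV_0\sC_{t_0}\pi$, we have
\[ \frac\mu{1-\mu}=\frac p{1-p}\,e^{\Lambda}, \]
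where $\Lambda$ is a sum of $\Delta-1$ such ratios for $\sC_{t_0}\pi$, which are i.i.d.\ given $\sigma$. Given $\sigma=1$, we have just seen that $\Lambda\ge\ln(1/p)-O(1)$ with probability $\Omega(1)$. By Hoeffding's inequality,
\[ (\Delta-1)\,t_0D(\pi)\ge\ln(1/p)-O\big(\sqrt{\ln(1/p)}\big). \]
As $t_0<1$, there is a constant $c_1>0$ with $\Delta D(\pi)\ge(1+2c_1)\ln(1/p)$ for small $p$.

Now return to $t=1$. The recursion is monotone in $t$, so $\pi_i^\infty\succeq\pi$ for all $i$. Hence the limiting error of BP is at most $\err(\sM\sC_1\pi)$. Let $\Lambda'$ be the sum of $\Delta$ log-likelihood ratios for $\sC_1\pi$. Then
\begin{align*}
\err(\sM\sC_1\pi)&=\Erw\big[\min\{p,(1-p)e^{-\Lambda'}\}\,\big|\,\sigma=1\big]\\
&\le p\,\pr\big(\Lambda'\le(1+c_1)\ln\tfrac1p\,\big|\,\sigma=1\big)+p^{1+c_1}.
\end{align*}
Since $\Delta=O(\ln(1/p))$, Hoeffding's inequality bounds the probability by $p^{\Omega(1)}$. The theorem follows on taking $c$ small enough. \hfill$\blacksquare$

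\subsection{A converse for BP without coupling: Proof of Theorem~\ref{thm:uncoupled}}

On tree-like schemes, the messages have limiting laws $(\sV\sC)^r\bot$. Let $\zeta\in(0,\eps)$ be a small constant. We show by induction on $r$ that these laws satisfy $\Erw\mu^2\le\zeta p$. This holds for $\bot$ when $p\le\zeta$.

Suppose that it holds for $\pi$. With $\lambda_y$ as in Claim~\ref{claim:inj},
\[ D(\pi)=\Erw\sum_y\lambda_y(1)\ln\frac{\lambda_y(1)}{\lambda_y(0)} .\]
The sum is a Lipschitz function of at most $2/\kappa$ variables in $[\kappa,1]$, and it equals $D_0$ at their means. Moreover, $\Gamma p\le I_\Gamma/\kappa=O(1)$. Hence Lemma~\ref{lem:var} gives $D(\pi)\le D_0+O(\sqrt\zeta)$. For small $\zeta$, it follows that $\Delta D(\pi)\le(1-3\eps/4)\ln(1/p)$.

Given $\sigma=1$, a sum of at most $\Delta$ log-likelihood ratios therefore exceeds $(1-\eps/2)\ln(1/p)$ with probability $p^{\Omega(1)}$, by Hoeffding's inequality. So both $\sV\sC\pi$ and $\sM\sC\pi$ satisfy
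\[ \Erw[\mu\mid\sigma=1]\le p^{\Omega(1)}+2p^{\eps/2}\le\zeta \]
for small $p$. By \eqref{eq:second}, this completes the induction and gives the same bound for the beliefs. The limiting error of BP is therefore at least $\Erw[\mu(1-\mu)]\ge(1-\zeta)p$. \hfill$\blacksquare$

\section{Auxiliary Results}

The following fact shows that zero entries of $W$ cause no difficulty.

\begin{fact}\label{fact:cont}
The maps $\sC$, $\sV$, $\sM$ and the functionals $\cB$, $f$, $g$, $H$, $\err$ are jointly continuous in the laws and in $(t,\delta)$.
\end{fact}
\begin{IEEEproof}
Extend a continuous function $\varphi$ on the simplex to $[0,\infty)^\Omega$ by $\varphi(z)=\|z\|_1\varphi(z/\|z\|_1)$ and $\varphi(0)=0$. The extension is continuous. By Bayes' rule,
\[ \int\varphi\,d(\sM\hat\pi)=\Erw\,\varphi\Big(P\prod_{i=1}^\Delta\frac{\mu_i}P\Big), \]
with coordinatewise operations and independent $\mu_i\sim\hat\pi$. Similarly, $\int\varphi\,d(\sC_1\pi)=\Erw\sum_y\varphi(P\lambda_y)$, where $\lambda_y$ is a polynomial in $\Gamma-1$ independent samples of $\pi$. The other quantities have representations of the same kind, as integrals of continuous functions against product measures. The dependence on $t$ and $\delta$ is affine.
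\end{IEEEproof}

We also use two standard inequalities (see, e.g., \cite{BLM}).

\begin{lemma}[Hoeffding]
Let $Z$ be a sum of $k$ independent random variables with values in $[-b,b]$. Then $\pr(Z-\Erw Z\ge z)$ and $\pr(Z-\Erw Z\le-z)$ are at most $\exp(-z^2/(2kb^2))$ for all $z>0$.
\end{lemma}

\begin{lemma}[Efron--Stein]
Let $Z$ be a square-integrable function of independent random variables $X_1,\dots,X_k$. Then $\Var Z\le\sum_i\Erw\,\Var(Z\mid(X_j)_{j\ne i})$.
\end{lemma}

\section{Conclusion}

We have studied group testing at constant prevalence under both sparsity constraints, with arbitrary noise and dilution. On spatially coupled schemes we determined the residual entropy and, away from countably many phase transitions, the minimum error, and we proved that BP attains it. For small prevalence, the resulting number of tests is asymptotically optimal among all non-adaptive schemes.

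Two questions remain open. The first is to find the best of all pooling schemes at a fixed prevalence, where irregular degrees and short cycles may help. The second is to bound the number of BP rounds and the population size needed for a given accuracy.

\end{document}
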